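\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}
\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\TN}{\mathbb{T}^d_N}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
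\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\e}{\epsilon}
\newcommand{\ba}{\bar\alpha}
\DeclareMathOperator{\Ent}{Ent}

\title[Large Deviations from Arbitrary Initial Data]{The Porous Medium and Fast Diffusion Equations: Large Deviations from Arbitrary Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the zero-range process with jump rate $k^\alpha$ and particle size $\chi_N$ on the $d$-dimensional discrete torus. Gess and Heydecker proved a large deviation principle when $\alpha\ge1$, $\chi_N\to0$ and the process starts from a local equilibrium with a positive continuous profile. We prove the principle, with matching bounds, from arbitrary initial data, including a single pile of particles, whenever $\alpha>(d-2)_+/d$. We show that this range is sharp. Under an entropy condition on the initial law, the principle holds for every $\alpha>0$. In both cases the particle size may tend to zero, to a constant or to infinity. The main step is a uniqueness theorem for the skeleton equation with an $L^2$ control and a measure as initial datum.
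\end{abstract}

\maketitle

\section{Introduction}

The dynamical large deviations of a lattice gas are classically studied from initial laws whose entropy relative to equilibrium is at most of the order of the number of particles \cite{KOV,BKL,KL}. For the porous medium equation
\begin{equation}\label{eq:PME}
\partial_tu=\tfrac12\Delta u^\alpha,\qquad x\in\TT,\ t\in[0,T],
\end{equation}
this excludes the best known solution, the one which spreads from a point mass. The goal of this paper is to remove the restriction, and to find the exact range of exponents in which this is possible.

We study the zero-range process $\eta^N_\bullet$ with jump rate $k^\alpha$ on a lattice of mesh $1/N$, with particles of size $\chi_N$; see Section \ref{sec:prelim}. Extending their earlier work \cite{GH23}, Gess and Heydecker \cite[Theorem 1]{GH26} proved a large deviation principle around \eqref{eq:PME} when $\alpha\ge1$, $\chi_N\to0$, and $\eta^N_0$ is a local equilibrium with profile in $C(\TT,(0,\infty))$. We allow every $\alpha>0$, and all particle sizes such that
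\begin{equation}\label{eq:scaling}
\chi_N\to\chi\in[0,\infty],\qquad n:=N^d/\chi_N\to\infty .
\end{equation}
The second condition says only that the number of particles diverges. The hydrodynamic equation is $\partial_tu=\frac12\Delta\Phi(u)$, where $\Phi(u)=u^\alpha$ if $\chi=0$, $\Phi(u)=u$ if $\chi=\infty$, and $\Phi$ is the equilibrium mean jump rate in between. The dynamic cost of a path is $\cJ(u)=\frac12\inf\|g\|_{L^2_{t,x}}^2$, where the infimum runs over all controls for which $u$ solves the \emph{skeleton equation}
\begin{equation}\label{eq:sk}
\partial_tu=\tfrac12\Delta\Phi(u)-\nabla\cdot\big(\Phi(u)^{1/2}g\big)
\end{equation}
in the sense of Definition \ref{def:sol}. Let $\cM$ be the space of finite nonnegative measures on $\TT$ with the weak topology, let $\DD$ be the Skorokhod space $D([0,T],\cM)$, and set
\[
\alpha_c:=\frac{(d-2)_+}{d}.
\]

\begin{theorem}\label{thm:LDP}
Let $d\ge1$ and $\alpha>0$, and assume \eqref{eq:scaling}. Suppose that $\eta^N_0$ satisfy a large deviation principle in $\cM$ with speed $n$ and good rate function $\cI_0$. If $\alpha\le\alpha_c$, suppose also that for every $b<\infty$ there is $C_b<\infty$ such that
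\begin{equation}\label{eq:E}\tag{E}
\PP(\eta^N_0=\eta)\le e^{C_bn}\,\Pi^N(\eta)\quad\text{for all $N$ and all $\eta$ of mass at most $b$},
\end{equation}
where $\Pi^N$ is the equilibrium measure \eqref{eq:Pi}. Then $\eta^N_\bullet$ satisfy a large deviation principle in $\DD$ with speed $n$ and good rate function
\[
\cI(u)=\cI_0(u_0)+\cJ(u).
\]
\end{theorem}

In the porous medium range $\alpha\ge 1$, and for every $\alpha>0$ if $d\le2$, nothing is therefore required of the initial data beyond their own large deviation principle. For example, $\eta^N_0$ may be any deterministic configurations converging to a measure $\mu$, in which case $\cI_0$ is zero at $\mu$ and infinite elsewhere. Local equilibria satisfy \eqref{eq:E}, so that Theorem \ref{thm:LDP} contains \cite[Theorem 1]{GH26} and extends it to all $\alpha>0$; see Remark \ref{rem:GH}.

\subsection{Statement of Results}
Without \eqref{eq:E}, estimates cannot be transferred from the stationary process by a change of initial measure. The first ingredient shows that the dynamics creates the missing bound, even on rare events. Write $\PP_N$ for the law of $\eta^N_\bullet$. We will consider laws $\QQ_N$ such that, for fixed $K,b<\infty$,
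\begin{equation}\label{eq:Q}
\Ent(\QQ_N|\PP_N)\le Kn,\qquad \eta^N_0\text{ has mass at most $b$, $\QQ_N$-almost surely}.
\end{equation}
We write $\nu_t$ for the law of $\eta^N_t$ under $\QQ_N$, and $\fh,\fd$ for the normalised entropy and Dirichlet form defined in \eqref{eq:hdm}.

\begin{theorem}[Coming Down from Infinity]\label{thm:CDI}
Let $\alpha>\alpha_c$. For all $K,b$ there is a constant $C$, independent of $N$ and of the initial law, such that \eqref{eq:Q} implies
\[
\fh(\nu_t)+\int_t^T\fd(\nu_s)\,ds\le C\log(2T/t),\qquad 0<t\le T .
\]
\end{theorem}

Together with a replacement lemma, this gives the upper bound. To obtain the matching lower bound, we must know that a control determines the path which it drives. Let $\ba$ be the growth exponent of $\Phi$, so that $\ba=\alpha$ if $\chi<\infty$ and $\ba=1$ if $\chi=\infty$.

\begin{theorem}[Uniqueness for the Skeleton Equation]\label{thm:unique}
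Let $g\in L^2([0,T]\times\TT,\RR^d)$ and $\mu\in\cM$. If $\ba>\alpha_c$, or if $\mu\in L^1$, then \eqref{eq:sk} has at most one solution with $u_0=\mu$.
\end{theorem}

Finally, the threshold in Theorem \ref{thm:LDP} cannot be lowered.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $0<\alpha\le\alpha_c$ and $\mu\in\cM$. If $\chi<\infty$, there are deterministic $\eta^N_0\to\mu$ for which $\eta^N_\bullet$ converges in probability to the constant path $\mu$. The same is true for some sequence $\chi_N\to\infty$ satisfying \eqref{eq:scaling}. In particular, for these $\alpha$, Theorem \ref{thm:LDP} is false without \eqref{eq:E}.
\end{theorem}

\subsection{A Sketch Proof of Theorem \ref{thm:unique}}
Two solutions $u,\tilde u$ with the same control contract in $L^1$ at positive times, so the task is to show that $\|u_t-\tilde u_t\|_1$ is small at some small time. The solutions are only known to be weakly close there. Moreover, the entropy dissipation $\cD(u_t)=\|\nabla\Phi(u_t)^{1/2}\|_2^2$ may be of order $1/t$, and the $L^2$ norm of the control is invariant under the mass-preserving scaling of \eqref{eq:PME}. Errors made on successive dyadic time scales thus have no reason to be summable. We avoid summing them, in three steps.

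\step{1. Absorbing the control} We construct $z$, within $L^1$-distance $C(\e+\e^{-1}\int_0^t\|g\|_2^2)$ of $u$, which solves $\partial_tz=\frac12\Delta\phi$ with $|\phi/\Phi(z)-1|\le C\e$. The control has then become a small relative error in the diffusivity.

\step{2. Comparing potentials} For the Newtonian potential of $z$, such an error is no worse than a change of time by a factor $1\pm C\e$. The potentials of $z$ and $\tilde z$ therefore differ by at most $C\e t$ times a local value of the mobility. This says that $z$ and $\tilde z$ are weakly close on the local diffusive length scale.

\step{3. From weak to strong} Since $\int_t^T\cD\le C\log(1/t)$, there are arbitrarily small times at which $t\cD\le C$. At such times the solutions are regular on the same local scale, and weak closeness improves to closeness in $L^1$.

\subsection{Organisation of the Paper}
Section \ref{sec:prelim} contains the definitions. Theorem \ref{thm:CDI} is proved in Section \ref{sec:apriori}, the replacement lemma in Section \ref{sec:repl}, and Theorem \ref{thm:unique} in Section \ref{sec:unique}. Theorems \ref{thm:LDP} and \ref{thm:sharp} follow in Section \ref{sec:LDP}. A chain rule used in Section \ref{sec:unique} is deferred to Appendix \ref{app}.

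\subsection{Literature Review and Discussion}
\subsubsection{Zero-Range Processes}
The large deviations of the zero-range process were studied in \cite{BKL}, with a lower bound restricted to regular paths. The bounds were matched by Fehrman and Gess \cite{FG} on the torus, and by Fehrman, Gess and Heydecker \cite{FGH} in the whole space for rates of linear growth. The closest works to ours are \cite{GH23,GH26}. In \cite{GH26} the integrability of the jump rate comes from a multiscale argument which needs $\chi_N\to0$, and the case $\chi_N\sim1$ is left open. We replace this argument by one application of the Sobolev inequality to the position of a single particle, with all other particles frozen. This device is familiar from the theory of the Bose gas \cite{LS}.

A hydrodynamic limit to a fast diffusion equation, for a different zero-range process at high density, is proved in \cite{HJV}. Large deviations from arbitrary initial measures are classical for independent and weakly interacting diffusions \cite{DG}. We know of no earlier result of this kind for a particle system approximating \eqref{eq:PME} with $\alpha\ne1$. Our passage from relative entropy bounds to large deviations is the one described in \cite{Mariani}.

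\subsubsection{The Skeleton Equation and Measure Data}
Uniqueness and $L^1$-contraction for \eqref{eq:sk} are proved in \cite{FG} for initial data of finite entropy and a class of nonlinearities including $u^\alpha$, $\alpha\ge1$. At positive times we follow their strategy of renormalising and then contracting, with a different proof of the renormalisation which covers all $\alpha>0$. For $g=0$, uniqueness from a measure is due to Pierre \cite{Pierre}, and Lemma \ref{lem:free}(ii) adapts his comparison of potentials. The exponent $\alpha_c$ is the classical threshold for the smoothing effect \cite{Vazquez}. The mechanism behind Theorem \ref{thm:sharp}, that point masses do not diffuse when $\alpha\le\alpha_c$, was found by Brezis and Friedman \cite{BF}.

\subsubsection{Remaining Questions}
When $\alpha\le\alpha_c$ and \eqref{eq:E} fails, Theorem \ref{thm:sharp} shows that the evolution can depend on more than the weak limit of the initial data. We do not identify a rate function in that case. Nor do we determine, for $\alpha\le\alpha_c$, which rates of divergence $\chi_N\to\infty$ allow \eqref{eq:E} to be dropped.

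\section{Preliminaries}\label{sec:prelim}

Constants may depend on $d,\alpha,T$, the sequence $(\chi_N)$ and the stated bounds on mass and cost, but never on $N$. Statements about $N\to\infty$ hold equally along subsequences.

\subsection{The Process}
Let $\TN=(N^{-1}\mathbb{Z}/\mathbb{Z})^d$. We identify a function on $\TN$ with the step function which is constant on the cubes of side $1/N$ centred at the sites, and restrict functions on $\TT$ to $\TN$ by averaging over these cubes. We write $\langle f\rangle=\int_{\TT} f$, $\langle f,f'\rangle=\langle ff'\rangle$, and $\|f\|_p$ for the norm of $L^p(\TT)$.

The state space is $X_N=(\chi_N\NN)^{\TN}$, so each particle carries mass $1/n$. For each ordered pair of neighbours $x\sim y$, the process jumps from $\eta$ to $\eta-\chi_N1_x+\chi_N1_y$ at rate
\[
\sfp(x,y)=\frac{N^2}{2\chi_N}\lambda(\eta(x)),\qquad
\lambda(s):=\begin{cases}s^\alpha,&\chi<\infty,\\ \chi_N^{1-\alpha}s^\alpha,&\chi=\infty.\end{cases}
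\]
For $\chi<\infty$ this is the process of \cite{GH26}. For $\chi=\infty$ we assume $\chi_N\ge1$, and time is normalised so that an isolated particle diffuses at unit speed. The sets $X_{N,b}=\{\eta:\langle\eta\rangle\le b\}$ are finite and invariant. The product measure $\Pi^N$ with marginals
\begin{equation}\label{eq:Pi}
\pi_N(\chi_Nk)=Z_N^{-1}\prod_{j=1}^k\lambda(\chi_Nj)^{-1},\qquad k\ge0,
\end{equation}
is reversible. The product equals $(\chi_N^{-k}/k!)^\alpha$ if $\chi<\infty$, and $\chi_N^{-k}k!^{-\alpha}$ if $\chi=\infty$. Using $t^k/k!\le2^{-k}e^{2t}$ in the first case, we find in both cases that
\begin{equation}\label{eq:Z}
0\le\chi_N\log Z_N\le C .
\end{equation}
Put $\hat\chi_N=\chi_N$ if $\chi<\infty$ and $\hat\chi_N=1$ otherwise. The rate per particle $a(s)=\lambda(s)/s$ satisfies, for $j\ge1$,
\begin{equation}\label{eq:a}
a(\chi_Nj)=(\hat\chi_Nj)^{\alpha-1},\qquad \hat\chi_Nj\le C\big(1+\chi_N(j-1)\big).
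\end{equation}
Consequently, for $L\ge1$ and $s\in\chi_N\NN$,
\begin{equation}\label{eq:low}
\lambda(s)\le CL^{(\alpha-1)_+}(1+s)\qquad\text{if }s\le L+\chi_N .
\end{equation}

\subsection{Entropy and Dirichlet Form}
For a law $\nu$ on $X_{N,b}$, $\zeta\in X_N$ and $x\in\TN$, set
\[
\zeta^x=\zeta+\chi_N1_x,\qquad h_\zeta(x)=\big(\lambda(\zeta^x(x))\,\nu(\zeta^x)\big)^{1/2}.
\]
For every function $F$, we then have
\begin{equation}\label{eq:palm}
\EE_\nu[\lambda(\eta(x))F(\eta)]=\sum_\zeta h_\zeta(x)^2F(\zeta^x).
\end{equation}
With $\|\nabla_Nf\|_2^2=N^{2-d}\sum_{\{x,y\}:x\sim y}(f(x)-f(y))^2$, define
\begin{equation}\label{eq:hdm}
\fh(\nu)=\frac1n\Ent(\nu|\Pi^N),\qquad \fd(\nu)=\sum_\zeta\|\nabla_Nh_\zeta\|_2^2,\qquad \fm(\nu)=\sum_\zeta\|h_\zeta\|_2^2=\EE_\nu\langle\lambda(\eta)\rangle .
\end{equation}
All three are convex in $\nu$. Let $q=2d/(d-2)$ if $d\ge3$, and fix a finite $q>2/\min(\alpha,1)$ if $d\le2$. Thus $q>2$, and $\alpha q>2$ exactly when $\alpha>\alpha_c$. The Sobolev inequality
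\begin{equation}\label{eq:sob}
\|f\|_q^2\le C\big(\|f\|_2^2+\|\nabla_Nf\|_2^2\big)
\end{equation}
holds on $\TN$ uniformly in $N$.

We use Girsanov's theorem in the following form \cite{Leonard}. If $\Ent(\QQ_N|\PP_N)<\infty$, then under $\QQ_N$ the jumps from $x$ to $y$ have a predictable intensity $\sfr_t(x,y)$, and
\begin{equation}\label{eq:girsanov}
\Ent(\QQ_N|\PP_N)=\Ent\big(\nu_0\,|\,\mathrm{Law}_{\PP_N}(\eta^N_0)\big)+\EE_{\QQ_N}\int_0^T\sum_{x\sim y}\ell\big(\sfr_t(x,y)|\sfp_t(x,y)\big)\,dt .
\end{equation}
Here $\ell(r|p)=r\log(r/p)-r+p$ is jointly convex and homogeneous of degree one, and
\begin{equation}\label{eq:fenchel}
r\theta\le\ell(r|p)+p(e^\theta-1),\qquad\theta\in\RR .
\end{equation}

\subsection{The Rate Function}
For $0<\chi<\infty$ and $\varphi\ge0$, let $P_\varphi$ be the law on $\chi\NN$ with $P_\varphi(\chi k)\propto\varphi^k(\chi^kk!)^{-\alpha}$. Then $\int\lambda\,dP_\varphi=\varphi$, and $\Phi$ is defined as the inverse of $\varphi\mapsto\int s\,P_\varphi(ds)$. The ratio $u\Phi'(u)/\Phi(u)$ is the mean of $k$ divided by its variance, and tends to $1$ as $\varphi\to0$. As $\varphi\to\infty$, the mean and variance are asymptotic to $\varphi^{1/\alpha}/\chi$ and $\varphi^{1/\alpha}/(\alpha\chi)$ respectively \cite[Section 3]{GIOS}. Hence, in all three regimes, $\Phi$ is smooth on $(0,\infty)$, $\Phi(0)=0$, and
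\begin{equation}\label{eq:Phi}
C^{-1}\le\frac{u\Phi'(u)}{\Phi(u)}\le C\quad(u>0),\qquad C^{-1}u^{\ba}\le\Phi(u)\le Cu^{\ba}\quad(u\ge1).
\end{equation}
Throughout, we write $v=\Phi(u)^{1/2}$ and $\cD(u)=\|\nabla v\|_2^2$.

\begin{definition}\label{def:sol}
A path $u\in C([0,T],\cM)$ belongs to the \emph{energy class} if $u_t\in L^1$ for almost every $t$, and $v\in L^2(s,T;H^1)$ for every $s>0$. If $\ba\le\alpha_c$ we require this also for $s=0$. A \emph{solution} of \eqref{eq:sk} with control $g\in L^2([0,T]\times\TT,\RR^d)$ is a path in the energy class which satisfies \eqref{eq:sk} in distributions on $(0,T)\times\TT$. We set $\cJ(u)=\infty$ if $u$ is not a solution for any control.
\end{definition}

Solutions conserve mass. The controls of a given path form a closed convex set, so the infimum defining $\cJ$ is attained when it is finite.

\subsection{A Differential Inequality}
The next lemma will be used for both the particle system and the skeleton equation.

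\begin{lemma}\label{lem:ode}
Let $E,D,\kappa\ge0$ be functions on $[0,T]$, with $E$ continuous and $\int_0^T\kappa\le K$. Suppose that $E\le C_0+C_0\log(1+D)$, and that $E(t)+\int_s^tD\le E(s)+\int_s^t\kappa$ for all $s<t$. Then $E(t)+\int_t^TD\le C\log(2T/t)$, with $C=C(C_0,K,T)$.
\end{lemma}

\begin{proof}
The function $y(t)=E(t)-\int_0^t\kappa$ is nonincreasing, with $y'\le-D$ almost everywhere. If $y(t)\ge2C_0$, then $D\ge e^{y/C_0-2}$ on $[0,t]$. The nondecreasing function $e^{-y/C_0}$ then has derivative at least $e^{-2}/C_0$ there, so $y(t)\le C_0\log(e^2C_0/t)$. Finally, $E(t)\le y(t)+K$ and $\int_t^TD\le E(t)+K$.
\end{proof}

\section{Integrability and Coming Down from Infinity}\label{sec:apriori}

We first prove two estimates on a single law $\nu$, and then combine them with the dissipation of entropy to obtain Theorem \ref{thm:CDI}.

\subsection{Static Estimates}

\begin{lemma}[Uniform Integrability]\label{lem:UI}
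Let $\gamma=1-2/q$. There is $\vartheta\in[0,1)$ such that, for all laws $\nu$ on $X_{N,b}$ and all $L\ge1$,
\begin{equation}\label{eq:UI}
\fm\le C(1+\fd)^\vartheta,\qquad\sum_\zeta\|h_\zeta\|_q^2\le C(1+\fd),\qquad\EE_\nu\langle\lambda(\eta)1_{\eta>L+\chi_N}\rangle\le CL^{-\gamma}(1+\fd).
\end{equation}
Moreover, for every $K<\infty$,
\begin{equation}\label{eq:UImass}
\lim_{L\to\infty}\ \sup_N\ \sup_{\nu:\,\fh(\nu)\le K}\EE_\nu\langle\eta1_{\eta>L+\chi_N}\rangle=0 .
\end{equation}
\end{lemma}

\begin{proof}
If $h_\zeta\ne0$, the set $\{\zeta>L\}$ has volume at most $b/L$. By \eqref{eq:palm}, H\"older's inequality and \eqref{eq:sob},
\[
\EE_\nu\langle\lambda(\eta)1_{\eta>L+\chi_N}\rangle=\sum_\zeta\langle h_\zeta^21_{\zeta>L}\rangle\le(b/L)^\gamma\sum_\zeta\|h_\zeta\|_q^2\le CL^{-\gamma}(\fm+\fd).
\]
With \eqref{eq:low}, this gives $\fm\le CL^{(\alpha-1)_+}+CL^{-\gamma}(\fm+\fd)$. Take $L$ to be a large multiple of $(1+\fd)^{1/(\gamma+(\alpha-1)_+)}$ and absorb the finite quantity $\fm$. We obtain the first bound in \eqref{eq:UI}, with $\vartheta=(\alpha-1)_+/(\gamma+(\alpha-1)_+)$, and the other two follow.

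For any $\theta>0$, the entropy inequality and the product structure of $\Pi^N$ give
\[
\theta\,\EE_\nu\langle\eta1_{\eta>L+\chi_N}\rangle\le\fh(\nu)+\chi_N\sum_{k>1+L/\chi_N}e^{\theta k}\pi_N(\chi_Nk).
\]
In this range of $k$, we have $\pi_N(\chi_Nk)\le(e/L)^{\alpha k}$ if $\chi<\infty$, and $\chi_N\pi_N(\chi_Nk)\le\chi_N^{-1}k!^{-\alpha}\le L^{-1}k\,k!^{-\alpha}$ if $\chi=\infty$. The last term therefore vanishes as $L\to\infty$, uniformly in $N$. Letting $\theta\to\infty$ proves \eqref{eq:UImass}.
\end{proof}

\begin{lemma}[Logarithmic Sobolev Inequality]\label{lem:LSI}
If $\alpha>\alpha_c$, then $\fh(\nu)\le C+C\log(1+\fd(\nu))$ for all laws $\nu$ on $X_{N,b}$.
\end{lemma}

\begin{proof}
Decompose $\nu$ according to the number $M$ of particles. The entropy is convex, $\fd$ is additive over this decomposition, and the logarithm is concave. We may thus assume that $M$ is fixed, and that $M\ge1$ by \eqref{eq:Z}. Put $m=M/n\le b$ and $k(x)=\eta(x)/\chi_N$.

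\step{1. Reduction to one particle} Label the particles uniformly at random. Let $X$ be the position of the last one and $\zeta$ the configuration of the others. Writing $a=a(\zeta^x(x))$, their joint law is
\begin{equation}\label{eq:joint}
P(\zeta,x)=\nu(\zeta^x)\frac{\zeta^x(x)}{\chi_NM}=\frac{h_\zeta(x)^2}{a\chi_NM}.
\end{equation}
Let $S$ denote Shannon entropy. The labelled positions have entropy $S(\nu)+\log M!-\EE\sum_x\log k(x)!$. By the chain rule and exchangeability, and since conditioning reduces entropy, this is at least $MS(X|\zeta)=-M\,\EE\log P(X|\zeta)$. Inserting this into
\[
\Ent(\nu|\Pi^N)=-S(\nu)+N^d\log Z_N+\EE\sum_x\sum_{j\le k(x)}\log\lambda(\chi_Nj),
\]
and using \eqref{eq:Z}, $M!\le M^M$ and $\lambda(\chi_Nj)/j=\chi_Na(\chi_Nj)$, we find
\[
\Ent(\nu|\Pi^N)\le Cn+M\,\EE\log\big(\chi_NMP(X|\zeta)\big)+\EE\sum_x\sum_{j\le k(x)}\log a(\chi_Nj).
\]
By \eqref{eq:a} and $(k/e)^k\le k!\le k^k$, we have $\sum_{j\le k}\log a(\chi_Nj)\le k\log a(\chi_Nk)+|\alpha-1|k$. The last term above is therefore at most $M\,\EE\log a(\eta(X))+CM$. With $\tilde h_\zeta=h_\zeta/P(\zeta)^{1/2}$, \eqref{eq:joint} now yields
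\[
\fh(\nu)\le C+m\,\EE\log\tilde h_\zeta(X)^2 .
\]

\step{2. The Sobolev inequality} Define $\theta>0$ by $2+2\theta=q\min(\alpha,1)$. Set $\omega=1$ if $\alpha\le1$, and $\omega=\min(1,a)$ if $\alpha>1$. By \eqref{eq:a},
\[
\omega/a\le C(1+\zeta(x))^{(1-\alpha)_+},\qquad m\,\EE\log(1/\omega)\le C\,\EE_\nu\langle\eta\log_+(1/\eta)\rangle\le C .
\]
Since $\chi_NM=mN^d$ and $\langle\zeta\rangle\le b$, H\"older's inequality gives
\[
\EE\big[\tilde h_\zeta(X)^{2\theta}\omega\,\big|\,\zeta\big]=m^{-1}\langle\tilde h_\zeta^{2+2\theta}\omega/a\rangle\le Cm^{-1}\|\tilde h_\zeta\|_q^{2+2\theta}.
\]
Applying Jensen's inequality, first given $\zeta$ and then in $\zeta$, we obtain
\[
\theta m\,\EE\log\tilde h_\zeta(X)^2\le C+m\log(C/m)+(1+\theta)m\log\sum_\zeta\|h_\zeta\|_q^2 .
\]
The claim follows from \eqref{eq:UI}.
\end{proof}

\subsection{Dissipation of Entropy}

\begin{lemma}\label{lem:diss}
Let $\alpha>0$, assume \eqref{eq:Q}, and put $\kappa_t=n^{-1}\EE_{\QQ_N}\sum_{x\sim y}\ell(\sfr_t|\sfp_t)$, so that $\int_0^T\kappa\le K$. Then, for $0\le s<t\le T$,
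\[
\fh(\nu_t)+\int_s^t\fd(\nu_r)\,dr\le\fh(\nu_s)+2\int_s^t\kappa_r\,dr .
\]
\end{lemma}

\begin{proof}
The law $\nu_t$ solves the master equation in which the flux from $\zeta^x$ to $\zeta^y$ is $\bar\sfr=\EE_{\QQ_N}[\sfr_t(x,y)1_{\eta_t=\zeta^x}]$. Put $\bar\sfp=N^2h_\zeta(x)^2/(2\chi_N)$. By Jensen's inequality, $\sum_{\zeta,x\sim y}\ell(\bar\sfr|\bar\sfp)\le n\kappa_t$. Also, $\nu_t(\zeta^x)/\Pi^N(\zeta^x)=h_\zeta(x)^2/\Pi^N(\zeta)$. If $\nu_t$ is positive on $X_{N,b}$, then \eqref{eq:fenchel} gives
\[
\frac{d}{dt}\fh(\nu_t)=\frac2n\sum_{\zeta,\,x\sim y}\bar\sfr\log\frac{h_\zeta(y)}{h_\zeta(x)}\le2\kappa_t+N^{2-d}\sum_{\zeta,\,x\sim y}h_\zeta(x)\big(h_\zeta(y)-h_\zeta(x)\big)=2\kappa_t-\fd(\nu_t).
\]
In general, add $\e\Pi^N1_{X_{N,b}}$ to $\nu_t$, and add the corresponding equilibrium flux to $\bar\sfr$ and $\bar\sfp$. This preserves the master equation by reversibility, and does not increase $\ell(\bar\sfr|\bar\sfp)$ by subadditivity. Integrate the resulting inequality and let $\e\to0$.
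\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CDI}]
Combine Lemmas \ref{lem:LSI}, \ref{lem:diss} and \ref{lem:ode}.
\end{proof}

\begin{corollary}\label{cor:bounds}
Assume \eqref{eq:Q}, and that either $\alpha>\alpha_c$ or \eqref{eq:E} holds. For each $s\in(0,T)$, the quantities $\fh$ and $\fd$ of the law $(T-s)^{-1}\int_s^T\nu_t\,dt$ are bounded in $N$, and
\begin{equation}\label{eq:smalltime}
\lim_{s\to0}\sup_N\int_0^s\fm(\nu_t)\,dt=0 .
\end{equation}
Under \eqref{eq:E} we may also take $s=0$, and $\sup_{N,t}\fh(\nu_t)<\infty$.
\end{corollary}

\begin{proof}
Under \eqref{eq:E} we have $\fh(\nu_0)\le K+C_b$ and use Lemma \ref{lem:diss}. Otherwise we use Theorem \ref{thm:CDI}. The bounds on time averages follow by convexity. In either case, \eqref{eq:UI} and H\"older's inequality give $\int_{t/2}^t\fm\le Ct^{1-\vartheta}\log^\vartheta(4T/t)$. Summing over $t=2^{-j}s$ proves \eqref{eq:smalltime}.
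\end{proof}

\section{Replacement Lemma}\label{sec:repl}

In this section $\nu_N$ are laws on $X_{N,b}$ with $\fh(\nu_N)+\fd(\nu_N)\le K$. We follow the usual division into one- and two-block estimates \cite{KL}, in a form which is insensitive to the particle size. Let $B_\delta=\{e\in\TN:|e|_\infty\le\delta\}$, write $f^\delta(x)$ for the average of $f$ over $x+B_\delta$, and abbreviate $\lambda^\delta=(\lambda(\eta))^\delta$. We call a sequence $\delta_N\to0$ \emph{admissible} if $N\delta_N\to\infty$ and $n\delta_N^d\to\infty$.

Summing along a lattice path gives $\|f(\cdot+e)-f\|_2\le C\delta\|\nabla_Nf\|_2$ for $e\in B_\delta$. By Cauchy--Schwarz and \eqref{eq:UI}, it follows that
\begin{equation}\label{eq:exchange}
\sum_\zeta\big\|h_\zeta(\cdot+e)^2-h_\zeta(\cdot+e')^2\big\|_1\le C\delta(\fm\fd)^{1/2}\le C\delta,\qquad e,e'\in B_\delta .
\end{equation}

\begin{lemma}\label{lem:blocks}
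If $\delta=\delta_N$ and $\delta'=\delta'_N$ are admissible, then $\EE_{\nu_N}\|\lambda^\delta-\Phi(\eta^{\delta'})\|_1\to0$.
\end{lemma}

\begin{proof}
We first treat $\delta'=\delta$, and then compare the two scales.

\step{1. One block} If $\chi=\infty$, then $\lambda(\eta)=\eta$ except where $\eta\ge2\chi_N$. Lemma \ref{lem:UI} gives $\EE\|\lambda(\eta)-\eta\|_1\to0$, which suffices.

Let $\chi<\infty$. Write $P=P(\eta,x)$ for the empirical distribution of the values of $\eta$ in $x+B_\delta$. For $F\in C_c(\RR^2)$, set
\[
\Gamma(\eta,x)=\iint\big[\lambda(s)F(s-\chi_N,t)-\lambda(t)F(s,t-\chi_N)\big]P(ds)P(dt).
\]
This function is bounded, and changes by $O(|B_\delta|^{-1})$ when a particle is added. In $\EE\langle\Gamma^2\rangle$, write one factor as an average over $e,e'\in B_\delta$, discard the terms $e=e'$, and apply \eqref{eq:palm} at the sites $x+e$ and $x+e'$ respectively. Up to $O(|B_\delta|^{-1})$, the result is the average over $e,e'$ of
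\[
\sum_\zeta\Big\langle\big(h_\zeta(\cdot+e)^2-h_\zeta(\cdot+e')^2\big)\,F\big(\zeta(\cdot+e),\zeta(\cdot+e')\big)\,\Gamma(\zeta,\cdot)\Big\rangle .
\]
Hence $\EE\langle\Gamma^2\rangle\to0$ by \eqref{eq:exchange}.

Choose $x$ uniformly. The random measures $P$ are tight by the mass bound, and any limit in law almost surely satisfies
\[
\iint\big[\lambda(s)F(s-\chi,t)-\lambda(t)F(s,t-\chi)\big]P(ds)P(dt)=0\qquad\text{for all }F\in C_c(\RR^2).
\]
If $\chi=0$, this forces $P$ to be a Dirac mass. If $\chi>0$, then $P$ is supported on $\chi\NN$, and its weights satisfy $(i+1)^\alpha p_{i+1}p_j=(j+1)^\alpha p_ip_{j+1}$. Fixing $j$ with $p_j>0$ shows that $P=P_\varphi$ for some $\varphi$. In both cases, $\int\lambda\,dP=\Phi(\int s\,P(ds))$.

By Lemma \ref{lem:UI}, $\eta(x)$ and $\lambda(\eta(x))$ are uniformly integrable. Thus $\eta^\delta(x)=\int s\,P(ds)$ and $\lambda^\delta(x)=\int\lambda\,dP$ converge in law jointly with $P$, and $\lambda^\delta(x)-\Phi(\eta^\delta(x))\to0$ in probability. This difference is uniformly integrable, because $\Phi(\eta^\delta)\le C(1+\eta^\delta+\lambda^\delta)$ by \eqref{eq:Phi} and Jensen's inequality. It therefore converges in mean.

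\step{2. Two blocks} Fix $\e\in(0,1)$, and let $F(\eta,x)$ be $(\eta^\delta(x)-\eta^{\delta'}(x))/\e$ truncated to $[-1,1]$. By admissibility, adding a particle changes $F$ by $o(1)$ uniformly. Hence \eqref{eq:palm} and \eqref{eq:exchange} give $\EE\langle(\lambda^\delta-\lambda^{\delta'})F\rangle\to0$. By Step 1 and the monotonicity of $\Phi$,
\[
\EE\big\langle|\Phi(\eta^\delta)-\Phi(\eta^{\delta'})|1_{|\eta^\delta-\eta^{\delta'}|\ge\e}\big\rangle\le\EE\big\langle(\Phi(\eta^\delta)-\Phi(\eta^{\delta'}))F\big\rangle\to0 .
\]
On the complementary set, \eqref{eq:Phi} bounds the difference by $o_\e(1)(1+\Phi(\eta^\delta))$. Since $\EE\langle\Phi(\eta^\delta)\rangle\le\fm+o(1)$ is bounded, we conclude by letting $\e\to0$.
\end{proof}

From now on we fix the admissible sequence $\delta_N=\min(n,N^d)^{-1/(2d)}\ge N^{-1/2}$, and write $\Lambda_N=\lambda^{\delta_N}$.

\begin{proposition}\label{prop:repl}
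Suppose that $\eta^N\sim\nu_N$ are defined on a common probability space, and that $\eta^N\to u$ in $\cM$ almost surely. Then $u\in L^1$ almost surely, $\EE\|\Lambda_N-\Phi(u)\|_1\to0$, and $\EE\,\cD(u)\le K$.
\end{proposition}

\begin{proof}
We prove the convergence first and then the energy bound.

\step{1. Strong convergence} Let $u^\delta(x)$ be the average of $u$ over $x+[-\delta,\delta]^d$. For fixed $\delta$, we have $(\eta^N)^\delta\to u^\delta$ boundedly and almost everywhere. Lemma \ref{lem:blocks} therefore implies
\[
\lim_{\delta\to0}\limsup_N\EE\|\Lambda_N-\Phi(u^\delta)\|_1=0,
\]
since otherwise it would fail, along a subsequence, for some slowly vanishing $\delta'_N$. In particular, $\Phi(u^\delta)$ is Cauchy in $L^1(\Omega\times\TT)$. If $\chi=\infty$, this shows that $u\in L^1$. If $\chi<\infty$, the same conclusion follows from \eqref{eq:UImass}. By Lebesgue's differentiation theorem, the limit of $\Phi(u^\delta)$ is $\Phi(u)$.

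\step{2. Energy} Let $\xi[\mu](x)=\sum_iF_i(\mu)\xi_i(x)$ be a finite sum, with $F_i\in C_b(\cM)$ and $\xi_i$ smooth vector fields. The $F_i$ are uniformly continuous on measures of mass at most $b$, so adding a particle changes them by $o(1)$. Using \eqref{eq:palm}, summation by parts, Cauchy--Schwarz and \eqref{eq:palm} again,
\[
\big|\EE\langle\lambda(\eta^N),\nabla\cdot\xi[\eta^N]\rangle\big|=\Big|\sum_\zeta\langle h_\zeta^2,\nabla_N\cdot\xi[\zeta]\rangle\Big|+o(1)\le2\big(K\,\EE\langle\lambda(\eta^N),|\xi[\eta^N]|^2\rangle\big)^{1/2}+o(1).
\]
By Step 1, $|\EE\langle\Phi(u),\nabla\cdot\xi[u]\rangle|\le2(K\,\EE\|v\xi[u]\|_2^2)^{1/2}$. The Riesz representation theorem gives a field $G=G[u]$ with $\EE\|G\|_2^2\le K$ and $\nabla\Phi(u)=2vG$ almost surely. Then $|\nabla(\Phi(u)+\e)^{1/2}|\le|G|$ for every $\e>0$, and the claim follows.
\end{proof}

\section{Uniqueness for the Skeleton Equation}\label{sec:unique}

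This section uses only the smoothness of $\Phi$ and \eqref{eq:Phi}. We write \eqref{eq:sk} as $\partial_tu=\nabla\cdot(vG)$ with $G=\nabla v-g$. We also write $u=U(v)$, where $U(v)=\Phi^{-1}(v^2)$, and note that $C^{-1}\le vU'(v)/U(v)\le C$. A time $t$ is \emph{regular} for a solution if $u_t\in L^1$. An interval $[s,t]$ is regular if its endpoints are, and $v\in L^2(s,t;H^1)$.

\subsection{Stability on Regular Intervals}
The following chain rule is proved in Appendix \ref{app}.

\begin{lemma}[Renormalisation]\label{lem:renorm}
Let $\theta\in C_c(0,\infty)$ be piecewise affine with finitely many pieces, and let $R(r)=\int_0^r\theta$. For any solution, any regular interval $[s,t]$ and any $\varphi\in C^\infty(\TT)$,
\[
\langle\varphi,R(u_t)-R(u_s)\rangle=-\int_s^t\!\!\int vG\cdot\nabla\big(\varphi\,\theta(u)\big).
\]
\end{lemma}

For $L\in\NN$, let $\theta_L$ be the affine interpolation of the values $\theta_L(2^j)=(1-|j|/L)_+$, $j\in\mathbb{Z}$, and let $R_L$ be its primitive. Then $|r\theta_L'(r)|\le2/L$, $R_L$ is $1$-Lipschitz, and $R_L(r)\uparrow r$ as $L\to\infty$.

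\begin{lemma}\label{lem:stab}
Let $u,\tilde u$ be solutions with controls $g,\tilde g$, and let $[s,t]$ be regular for both. Suppose that $\int_s^t\!\int(|\nabla v|^2+|\nabla\tilde v|^2+|g|^2+|\tilde g|^2)\le K$. Then
\[
\|R_L(u_t)-R_L(\tilde u_t)\|_1\le\|u_s-\tilde u_s\|_1+\frac{C(1+K)}L+C_L\int_s^t\!\!\int|g-\tilde g|^21_{2^{-L}\le\tilde u\le2^L}.
\]
In particular, if $g=\tilde g$, then $\|u_t-\tilde u_t\|_1\le\|u_s-\tilde u_s\|_1$.
\end{lemma}

\begin{proof}
Let $\hat u$ be $u$ truncated to $[2^{-L},2^L]$. By Lemma \ref{lem:renorm}, the bounded function $\rho=R_L(u)\in L^2(s,t;H^1)$ solves
\[
\partial_t\rho=\nabla\cdot(A\nabla\rho-Bg)+f,\qquad A=\tfrac12\Phi'(\hat u),\quad B=\theta_L(u)v,\quad |f|=|vG\cdot\nabla\theta_L(u)|\le\frac CL|G||\nabla v| ,
\]
and similarly for $\tilde\rho$. We have $A\ge c_L>0$. Put $y=\rho-\tilde\rho$. Since $\theta_L$ is positive inside its support and vanishes only linearly at the ends,
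\[
|A-\tilde A|^2+|B-\tilde B|^2\le C_L|\hat u-\hat{\tilde u}|^2\le C_L|y| .
\]
For $\delta>0$, take a Yamada--Watanabe function \cite{YW}: a smooth convex $\Theta$ with $|y|-\delta\le\Theta(y)\le|y|$, $|y|\Theta''(y)\le\delta$ and $\Theta''\le C_\delta$. Mollification in space justifies the chain rule for $\Theta(y)$, because $y$ is bounded, the flux is in $L^2$ and the source is in $L^1$. With Young's inequality, it gives
\begin{align*}
\langle\Theta(y_t)-\Theta(y_s)\rangle&\le-\iint\Theta''(y)\nabla y\cdot\big[A\nabla y+(A-\tilde A)\nabla\tilde\rho-(B-\tilde B)g-\tilde B(g-\tilde g)\big]+\frac{CK}L\\
&\le C_L\delta K+C_LC_\delta\iint\tilde B^2|g-\tilde g|^2+\frac{CK}L .
\end{align*}
Choose $\delta$ small in terms of $L$. For the last claim, let $L\to\infty$.
\end{proof}

If $\ba\le\alpha_c$ and $\mu\in L^1$, then $[0,t]$ is regular for almost every $t$, so Lemma \ref{lem:stab} proves Theorem \ref{thm:unique} in this case. \emph{In the rest of the section we assume $\ba>\alpha_c$}, so that $\ba q>2$, and consider solutions of a fixed mass $m>0$.

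\subsection{Smooth Solutions}
We use the classical fact that a quasilinear equation in divergence form with smooth data has a global smooth solution, provided that it is confined a priori to a compact range of values on which it is uniformly parabolic \cite[Chapter V]{LSU}.

Since $u\le2m$ on half of the torus, the Sobolev--Poincar\'e inequality gives, for $k\ge0$,
\begin{equation}\label{eq:SP}
\|v^{k+1}\|_q^2\le C_k\big(1+\|\nabla v^{k+1}\|_2^2\big).
\end{equation}
In particular, $\langle u^{\ba q/2}\rangle\le C(1+\cD(u))^{q/2}$. By Jensen's inequality for the measure $u/m$, the entropy $\cH(u)=\langle\int_1^u\log(\Phi(r)/\Phi(1))\,dr\rangle\ge0$ satisfies
\[
\cH(u)\le C+C\langle u\log_+u\rangle\le C+C\log(1+\cD(u)).
\]
Along a smooth positive solution, $\frac d{dt}\cH=-2\cD+2\langle\nabla v\cdot g\rangle\le-\cD+\|g_t\|_2^2$. For such a solution on $[0,T/2]$, Lemma \ref{lem:ode} therefore gives
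\begin{equation}\label{eq:log}
\int_t^{T/2}\cD(u_r)\,dr\le C\log(T/t),
\end{equation}
where $C$ depends on the solution only through $m$ and a bound on $\|g\|_{L^2_{t,x}}$.

\begin{lemma}[Approximation]\label{lem:approx}
Let $u$ be a solution with control $g$, and let $s>0$ be a regular time with $v_s\in H^1$. There are smooth positive solutions $u^j$ on $[s,T]$, of mass $m$ and with smooth controls $g^j$, such that $u^j_t\to u_t$ in $L^1$ at all regular $t\ge s$, and $(|g^j|-|g|)_+\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Let $u^j_s$ be heat kernel mollifications of $u_s$; their entropies are bounded by convexity. Take smooth $\hat g^j\to g$ in $L^2$, and $\omega_j\in C_c^\infty((0,\infty),[0,1])$ equal to $1$ on $[1/j,j]$. Solve \eqref{eq:sk} with $g^j=\omega_j(u^j)\hat g^j$. Small and large constants are solutions, so the maximum principle confines $u^j$ to a compact subset of $(0,\infty)$. The entropy inequality bounds $\int_s^T\cD(u^j)$ uniformly in $j$. Lemma \ref{lem:stab} with $\tilde u=u^j$ now gives $\limsup_j\|R_L(u^j_t)-R_L(u_t)\|_1\le C/L$. Since the masses are equal and $R_L(r)\le r$,
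\[
\|u^j_t-u_t\|_1\le2\|R_L(u^j_t)-R_L(u_t)\|_1+2\|u_t-R_L(u_t)\|_1 .
\]
Let $j\to\infty$ and then $L\to\infty$.
\end{proof}

The next lemma is the first step of the sketch proof. Its constants do not involve the entropy of $u_0$.

\begin{lemma}[Absorbing the Control]\label{lem:absorb}
There is $C_1<\infty$ such that the following holds for all sufficiently small $\e>0$. If $u$ is a smooth positive solution with control $g$, there are smooth positive functions $z,\phi$ with $z_0=u_0$ and
\[
\partial_tz=\tfrac12\Delta\phi,\qquad\Big|\frac{\phi}{\Phi(z)}-1\Big|\le C_1\e,\qquad\|z_t-u_t\|_1\le\e m+\frac{C_1}\e\int_0^t\|g_r\|_2^2\,dr .
\]
\end{lemma}

\begin{proof}
Take a smooth $\varsigma:\RR\to[-2\e,2\e]$ with $0\le\varsigma'\le1$ and $\varsigma(y)=y$ for $|y|\le\e$. For $z>0$, set
\[
\phi(t,x,z)=e^{\varsigma(y)}\Phi\big(ze^{-\varsigma(y)}\big),\qquad y=\log\frac z{u_t(x)} .
\]
By \eqref{eq:Phi}, we have $|\phi/\Phi(z)-1|\le C\e$, $C^{-1}\le z\partial_z\phi/\phi\le C$ and $|\partial_t\phi|\le C|\partial_t\log u|\phi$. Solve $\partial_tz=\frac12\Delta[\phi(t,x,z)]$ with $z_0=u_0$. The function $p=\phi(t,x,z_t(x))$ satisfies $\partial_tp=\frac12\partial_z\phi\,\Delta p+\partial_t\phi$. The maximum principle keeps $p$, and hence $z$, in a compact subset of $(0,\infty)$, so a smooth solution exists.

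Put $r=z/u$. Take a smooth convex $\Theta$ with $\Theta(1)=0$ and $\Theta(r)\ge|r-1|-\e$, such that $\Theta''\le C/\e$ is supported in $\{|r-1|\le\e/2\}$. Near this support we have $\phi=r\Phi(u)$. Therefore
\begin{align*}
\frac d{dt}\langle u\,\Theta(r)\rangle&=-\int\Theta''(r)\nabla r\cdot\big[\tfrac12\nabla\phi-\tfrac12r\nabla\Phi(u)+rvg\big]\\
&=-\int\Theta''(r)\big[\tfrac12v^2|\nabla r|^2+rvg\cdot\nabla r\big]\le\frac12\int\Theta''(r)r^2|g|^2\le\frac C\e\|g_t\|_2^2 .
\end{align*}
Integrating from $t=0$, where $r=1$, completes the proof.
\end{proof}

\subsection{Potentials}
Let $\sfG$ be the Green function of the torus, with $-\Delta\sfG=\delta_0-1$ and $\langle\sfG\rangle=0$. It is bounded below. If $z$ has mass $m$ and $\partial_tz=\frac12\Delta\phi$, define its potential by
\[
Q[z](t)=\sfG*z_0-\frac12\int_0^t\phi,\qquad\text{so that}\quad z_t=m-\Delta Q[z](t).
\]
Extend $\Phi$ by zero to negative arguments. If $c>0$ and $Q,\tilde Q$ are smooth, then
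\begin{equation}\label{eq:comp}
\partial_tQ+c\Phi(m-\Delta Q)\le0\le\partial_t\tilde Q+c\Phi(m-\Delta\tilde Q)\quad\Longrightarrow\quad\max_x(Q-\tilde Q)\text{ is nonincreasing},
\end{equation}
since $\Delta Q\le\Delta\tilde Q$ at a maximum point. By a \emph{free solution} we mean a smooth positive solution $w$ of mass $m$ with zero control, for which we take $\phi=\Phi(w)$.

\begin{lemma}\label{lem:free}
\emph{(i)} For any free solution $w$ and any time interval $I$,
\[
\Big\langle\Phi^{-1}\Big(\frac1{|I|}\int_I\Phi(w_t)\,dt\Big)\Big\rangle\le Cm .
\]
\emph{(ii)} Let $w^j,\tilde w^j$ be free solutions whose initial data converge to the same measure. Then $Q[w^j]-Q[\tilde w^j]\to0$ locally uniformly on $(0,\infty)\times\TT$.
\end{lemma}

\begin{proof}
(i) We may assume $I=[0,\tau]$. Let $\kappa=\sup_{r>0}\Phi(2r)/\Phi(r)<\infty$. Let $\rho$ be the smooth positive solution of $\rho-\frac{\kappa\tau}2\Delta\Phi(\rho)=w_0$, which exists because $\min w_0$ and $\max w_0$ are sub- and supersolutions. It has mass $m$. The function $Q(t)=\sfG*w_0-\frac\kappa2(\tau+t)\Phi(\rho)$ satisfies, for $t\le\tau$,
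\[
m-\Delta Q=w_0+(1+t/\tau)(\rho-w_0)\le2\rho,\qquad\text{hence}\quad\partial_tQ+\tfrac12\Phi(m-\Delta Q)\le0 .
\]
By \eqref{eq:comp}, $Q(\tau)\le Q[w](\tau)$. That is, $\tau^{-1}\int_0^\tau\Phi(w)\le2\kappa\Phi(\rho)\le\Phi(C\rho)$, which proves (i).

(ii) We first recall the smoothing effect. For $k\ge1$, put $E=\langle\int_0^w\Phi(r)^kdr\rangle$, so that $1+E$ is comparable to $1+\langle w^{\ba k+1}\rangle$. Then $E'=-c_k\|\nabla\Phi(w)^{(k+1)/2}\|_2^2$. Using \eqref{eq:SP}, and interpolating $L^{\ba k+1}$ between $L^1$ and $L^{\ba(k+1)q/2}$, we obtain
\[
E'\le C-cE^{1+\sigma},\qquad\sigma=\frac{\ba-2/q}{\ba k}>0 .
\]
Thus, for every $p<\infty$, $\|w_t\|_p$ is bounded locally uniformly in $t>0$, independently of $w_0$. Since $\Delta Q[w]=m-w$ and $\partial_tQ[w]=-\frac12\Phi(w)$, the potentials $Q^j=Q[w^j]$ and $\tilde Q^j=Q[\tilde w^j]$ are locally equicontinuous on $(0,\infty)\times\TT$.

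Let $p_s$ be the kernel of $e^{s\Delta}$. Since $\partial_s(p_s*\sfG)=1-p_s\le1$, we have $p_s*\sfG\le\sfG+s$. For fixed $s,\tau>0$, the function $p_s*\sfG$ is continuous, so uniformly in space
\[
p_s*Q^j(\tau)\le p_s*\sfG*w^j_0=p_s*\sfG*\tilde w^j_0+o(1)\le\tilde Q^j(0)+sm+o(1).
\]
Letting $s\to0$ and using equicontinuity, we get $Q^j(\tau)\le\tilde Q^j(0)+o(1)$. By \eqref{eq:comp}, $Q^j(t+\tau)\le\tilde Q^j(t)+o(1)$ uniformly in $t\ge0$. Now let $\tau\to0$, using equicontinuity at positive times, and exchange the two sequences.
\end{proof}

\begin{lemma}[From Weak to Strong]\label{lem:wts}
Let $u,\tilde u,z,\tilde z$ be smooth positive functions on $\TT$ of mass $m$, and let $Y$ and $V>0$ be smooth. Suppose that, for some $t>0$ and $\e\in(0,1]$,
\[
-\Delta Y=z-\tilde z,\qquad|Y|\le\e tV^2,\qquad\langle U(V)\rangle\le K,\qquad t\big(\cD(u)+\cD(\tilde u)+\|\nabla V\|_2^2\big)\le K .
\]
Then $\|u-\tilde u\|_1\le\|u-z\|_1+\|\tilde u-\tilde z\|_1+C\e^c$, where $C$ and $c>0$ depend only on $K,m,\Phi$.
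\end{lemma}

\begin{proof}
Set $X=\|\nabla Y/V\|_2$. Integrating by parts,
\[
X^2=\int\frac{Y(z-\tilde z)}{V^2}+2\int\frac{Y\,\nabla Y\cdot\nabla V}{V^3}\le2m\e t+2\e tX\|\nabla V\|_2 ,
\]
so that $X^2\le C\e t$. For $\delta\in(0,1]$, let $\psi$ be $(v-\tilde v)/(\delta(v+\tilde v+V))$ truncated to $[-1,1]$. Then $V|\nabla\psi|\le C\delta^{-1}(|\nabla v|+|\nabla\tilde v|+|\nabla V|)$, and hence
\[
\langle z-\tilde z,\psi\rangle=\int\nabla Y\cdot\nabla\psi\le C\delta^{-1}X(K/t)^{1/2}\le C\e^{1/2}/\delta .
\]
Since $\psi$ has the sign of $u-\tilde u$, we have $\|u-\tilde u\|_1\le\langle u-\tilde u,\psi\rangle+\int_{|\psi|<1}|u-\tilde u|$. Put $M=\max(v,\tilde v,V)$, so that $|v-\tilde v|\le3\delta M$ on $\{|\psi|<1\}$. By \eqref{eq:Phi} there is $c\in(0,1]$ with $U'(r)\le CU(M)M^{-c}r^{c-1}$ for $r\le M$. Thus $|u-\tilde u|\le C\delta^cU(M)$ on this set, while $\langle U(M)\rangle\le2m+K$. Take $\delta=\e^{1/4}$.
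\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
Let $u,\tilde u$ be solutions with control $g$ and initial value $\mu$, of mass $m>0$; the case $m=0$ is trivial. Fix a small $\e>0$ with $\e'=C_1\e\le\frac12$, and fix $0<t_0\le\min(\frac12,\frac T4)$. The constants below are independent of $\e$, $t_0$ and $j$.

\step{1. Approximation} Choose $s_j\downarrow0$ at which Lemma \ref{lem:approx} applies to both solutions. After shifting time by $s_j$, it provides smooth positive solutions $u^j$ on $[0,T/2]$, of mass $m$ and with controls $g^j$ bounded in $L^2$, such that
\begin{equation}\label{eq:approx}
u^j_0\to\mu\ \text{ in }\cM,\qquad\int_0^{T/2}\|u^j_t-u_{s_j+t}\|_1\,dt\to0,\qquad\limsup_j\int_0^{t_0}\|g^j\|_2^2\le\int_0^{t_0}\|g\|_2^2 .
\end{equation}
Let $z^j$ be associated to $u^j$ by Lemma \ref{lem:absorb}, and let $w^j$ be the free solution starting from $u^j_0$. Define $\tilde u^j,\tilde z^j,\tilde w^j$ from $\tilde u$ in the same way.

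\step{2. Comparison of potentials} By \eqref{eq:comp} with $c=(1\pm\e')/2$,
\[
Q[w^j]((1+\e')t)\le Q[z^j](t)\le Q[w^j]((1-\e')t).
\]
The same bounds hold for $\tilde z^j$ and $\tilde w^j$. Define
\[
(V^j_t)^2=1+\frac1{2\e't}\int_{(1-\e')t}^{(1+\e')t}\Phi(w^j_r)\,dr .
\]
By Lemma \ref{lem:free}(ii), for all large $j$ and all $t\in[t_0^2,t_0]$,
\begin{equation}\label{eq:Y}
\big|Q[z^j](t)-Q[\tilde z^j](t)\big|\le\frac12\int_{(1-\e')t}^{(1+\e')t}\Phi(w^j_r)\,dr+o(1)\le\e't\,(V^j_t)^2 .
\end{equation}
By Lemma \ref{lem:free}(i) and \eqref{eq:Phi}, we also have $\langle U(V^j_t)\rangle\le C$.

\step{3. Choice of a time} By Cauchy--Schwarz, $\|\nabla V^j_t\|_2^2$ is at most the average of $\cD(w^j_r)$ over $|r-t|\le\e't$. Set $D_j(t)=\cD(u^j_t)+\cD(\tilde u^j_t)+\|\nabla V^j_t\|_2^2$. Fubini's theorem and \eqref{eq:log} give
\[
\int_{t_0^2}^{t_0}tD_j(t)\,\frac{dt}t\le C_2\log(1/t_0)=C_2\int_{t_0^2}^{t_0}\frac{dt}t .
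\]
Hence the set of $t\in[t_0^2,t_0]$ with $tD_j(t)\le2C_2$ has Lebesgue measure at least $\frac12t_0^2\log(1/t_0)$. By \eqref{eq:approx}, we may choose $t_j$ in this set so that $s_j+t_j$ is regular for $u$ and $\tilde u$, and
\[
\|u^j_{t_j}-u_{s_j+t_j}\|_1+\|\tilde u^j_{t_j}-\tilde u_{s_j+t_j}\|_1\to0 .
\]

\step{4. Conclusion} Apply Lemma \ref{lem:wts} at time $t_j$, with $Y$ the difference in \eqref{eq:Y}. Together with Lemma \ref{lem:absorb}, this gives
\[
\limsup_j\|u_{s_j+t_j}-\tilde u_{s_j+t_j}\|_1\le C\e^c+\frac C\e\int_0^{t_0}\|g_r\|_2^2\,dr .
\]
By the contraction in Lemma \ref{lem:stab}, the same bound holds for $\|u_t-\tilde u_t\|_1$ at almost every $t>2t_0$. Let $t_0\to0$ and then $\e\to0$. We find $u_t=\tilde u_t$ for almost every $t$, and hence for all $t$ by continuity. \qed

\section{The Large Deviation Principle}\label{sec:LDP}

In the first three subsections we assume the hypotheses of Theorem \ref{thm:LDP}.

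\subsection{Compactness and the Cost of Limit Points}

\begin{proposition}\label{prop:liminf}
Any sequence $\QQ_N$ satisfying \eqref{eq:Q} is tight in $\DD$. If $\QQ_N\to\QQ$, then $\QQ$ is concentrated on the energy class, and $\EE_\QQ\,\cI\le\liminf_Nn^{-1}\Ent(\QQ_N|\PP_N)$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:bounds} and \eqref{eq:UI}, the integral $\int_0^T\fm(\nu_t)\,dt$ is bounded in $N$.

\step{1. Tightness} For smooth $H$, the process $\langle H,\eta_t\rangle$ is the sum of a martingale and the time integral of the drift $n^{-1}\sum_{x\sim y}\sfr_t(x,y)(H(y)-H(x))$. By \eqref{eq:fenchel} with $\theta=1$, the martingale has expected quadratic variation at most
\begin{equation}\label{eq:QV}
\frac C{n^2N^2}\,\EE\int_0^T\sum_{x\sim y}\sfr_t\,dt\le\frac{C(Kn+nN^2)}{n^2N^2}\to0 .
\end{equation}
Next apply \eqref{eq:fenchel} with $\theta=\pm A(H(y)-H(x))$, where $A>0$, and expand the exponential. The absolute value of the drift is at most $(An)^{-1}\sum\ell(\sfr_t|\sfp_t)+C_{A,H}\langle\lambda(\eta_t)\rangle$. By \eqref{eq:low} and \eqref{eq:UI}, the expectation of the supremum of its integrals over intervals of length $\tau$ is at most
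\[
\frac KA+C_{A,H}\Big(\int_0^s\fm(\nu_t)\,dt+C_sL^{-\gamma}+C_L\tau\Big).
\]
By \eqref{eq:smalltime}, we can make this small uniformly in $N$ by choosing $A,s,L,\tau$ in this order. Since the mass is bounded, $\QQ_N$ is tight and its limit points are concentrated on continuous paths.

\step{2. Regularity} By Skorokhod's representation, we may suppose that $\eta^N_t\to u_t$ uniformly in $t$, almost surely. Apply Proposition \ref{prop:repl} to $\eta^N_t$ with $t$ uniform in $[s,T]$, as permitted by Corollary \ref{cor:bounds}. It follows that $u$ is almost surely in the energy class; if $\ba\le\alpha_c$, then \eqref{eq:E} holds and we may take $s=0$. Together with \eqref{eq:smalltime}, the proposition also gives
\begin{equation}\label{eq:strong}
\EE\int_0^T\|\Lambda_N(\eta^N_t)-\Phi(u_t)\|_1\,dt\to0 .
\end{equation}

\step{3. The cost} For $H\in C^\infty([0,T]\times\TT)$, put
\[
A_H(u)=\langle H_T,u_T\rangle-\langle H_0,u_0\rangle-\int_0^T\Big(\langle\partial_tH,u_t\rangle+\tfrac12\langle\Delta H+|\nabla H|^2,\Phi(u_t)\rangle\Big)dt .
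\]
The mean-one exponential $\PP_N$-martingale associated to $n\langle H_t,\eta_t\rangle$ has terminal value $e^{nA^N_H}$. Here $A^N_H$ is given by the same formula, with $\eta$ and $\lambda(\eta)$ in place of $u$ and $\Phi(u)$, up to an error $O(N^{-1})\int_0^T\langle\lambda(\eta_t)\rangle dt$. By \eqref{eq:strong}, $A^N_H\to A_H(u)$ in mean.

Take $f\in C_b(\cM)$ with $0\le f\le\cI_0$, and test functions $H_1=0,H_2,\dots,H_k$. The entropy inequality gives
\[
\EE_{\QQ_N}\Big[f(\eta_0)+\max_iA^N_{H_i}\Big]\le\frac1n\Ent(\QQ_N|\PP_N)+\frac1n\log\big(k\,\EE_{\PP_N}e^{nf(\eta_0)}\big).
\]
The last term has nonpositive limit by Varadhan's lemma. Let $N\to\infty$, then let $f\uparrow\cI_0$ and let the $H_i$ exhaust a countable dense set. This bounds $\EE_\QQ[\cI_0(u_0)+\sup_HA_H(u)]$ by the required quantity. Finally, if the supremum is finite, the Riesz representation theorem writes the part of $A_H(u)$ which is linear in $H$ as $\iint vg\cdot\nabla H$, with $\frac12\|g\|^2_{L^2_{t,x}}=\sup_HA_H(u)$. Thus $\cJ\le\sup_HA_H$, $\QQ$-almost surely.
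\end{proof}

\subsection{Steering the Process}

\begin{proposition}\label{prop:limsup}
If $\cI(u)<\infty$, there are laws $\QQ_N\to\delta_u$ such that $\limsup_Nn^{-1}\Ent(\QQ_N|\PP_N)\le\cI(u)$, and under which the mass is at most $u_0(\TT)+1$.
\end{proposition}

\begin{proof}
Let $g$ be an optimal control for $u$. By the large deviation lower bound at time zero, there are balls $O_N$ shrinking to $u_0$ with $\PP(\eta^N_0\in O_N)\ge e^{-n(\cI_0(u_0)+o(1))}$. Let $g_N$ be the restriction of $g1_{|g|\le N^{1/4}}$ to the lattice, so that $g_N\to g$ in $L^2$. Define the feedback field
\[
F_t(\eta)=\Big(\frac{g_N(t)}{(\delta_N+\Lambda_N(\eta))^{1/2}}\Big)^{\delta_N},
\]
where the superscript denotes the spatial average. Then $|F_t|\le N^{1/2}$. Under $\QQ_N$, let the initial law be conditioned on $O_N$, and let the jump rates be $\sfr_t(x,y)=\sfp_t(x,y)(1+F_t(x)\cdot(y-x))$.

By Jensen's inequality and the symmetry of the averaging operator,
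\[
\frac1n\sum_{x\sim y}\ell(\sfr_t|\sfp_t)=\frac{1+o(1)}2\langle\lambda(\eta),|F_t|^2\rangle\le\frac{1+o(1)}2\Big\langle\frac{\Lambda_N|g_N|^2}{\delta_N+\Lambda_N}\Big\rangle\le\frac{1+o(1)}2\|g_N(t)\|_2^2 .
\]
With \eqref{eq:girsanov}, this proves the entropy bound. By Proposition \ref{prop:liminf} and its proof, along any subsequence we may extract a further one such that $\eta^N_\bullet\to u'$ almost surely, with $u'$ in the energy class, $u'_0=u_0$, and \eqref{eq:strong} valid for $u'$.

The drift of $\langle H,\eta_t\rangle$ is $\frac12\langle\Delta_NH,\lambda(\eta)\rangle+\langle\lambda(\eta)\nabla_NH\cdot F_t\rangle$, where $\nabla_N$ is now the centred difference. Moving the average in $F_t$ onto the other factors, the second term equals
\[
\Big\langle\nabla H\cdot g_N\,\frac{\Lambda_N}{(\delta_N+\Lambda_N)^{1/2}}\Big\rangle+O(\delta_N)\,\langle|g_N|\Lambda_N^{1/2}\rangle .
\]
By \eqref{eq:strong}, the fraction converges to $\Phi(u')^{1/2}$ in $L^2(\Omega\times[0,T]\times\TT)$. The martingale part vanishes as in \eqref{eq:QV}, and the same computation applies to time-dependent $H$. Hence $u'$ almost surely solves \eqref{eq:sk} with control $g$.

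If $\ba\le\alpha_c$, then $\chi<\infty$ and \eqref{eq:E} holds, so $u_0\in L^1$ by Corollary \ref{cor:bounds} and \eqref{eq:UImass}. In every case, Theorem \ref{thm:unique} gives $u'=u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LDP}}
Let $\mathcal{C}\subset\DD$ be closed, and let $\mathcal{C}_b$ be its closed subset of paths with initial mass at most $b$. If $\limsup n^{-1}\log\PP_N(\mathcal{C}_b)>-\infty$, pass to a subsequence realising it and set $\QQ_N=\PP_N(\cdot\,|\,\mathcal{C}_b)$. Then $\Ent(\QQ_N|\PP_N)=-\log\PP_N(\mathcal{C}_b)$, and limit points of $\QQ_N$ are supported on $\mathcal{C}$. Proposition \ref{prop:liminf} gives
\[
\limsup_Nn^{-1}\log\PP_N(\mathcal{C}_b)\le-\inf_{\mathcal{C}}\cI .
\]
Since $\cI_0$ is good, $\limsup_N n^{-1}\log\PP(\langle\eta^N_0\rangle\ge b)\to-\infty$ as $b\to\infty$. This proves the upper bound.

If $\mathcal{U}$ is open and $u\in\mathcal{U}$ has $\cI(u)<\infty$, take $\QQ_N$ from Proposition \ref{prop:limsup}. Then $\QQ_N(\mathcal{U})\to1$, and the lower bound follows from the entropy inequality
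\[
\log\PP_N(\mathcal{U})\ge-\frac{\Ent(\QQ_N|\PP_N)+\log2}{\QQ_N(\mathcal{U})}.
\]

Finally, suppose that $\cI(u^k)\le c$ for all $k$. The masses are bounded because $\cI_0$ is good. By Proposition \ref{prop:limsup}, there are $N_k\to\infty$ and laws $\QQ_{N_k}$ within Prokhorov distance $1/k$ of $\delta_{u^k}$, with normalised entropy at most $c+1/k$. By Proposition \ref{prop:liminf}, a subsequence of $u^k$ converges to some $u$ with $\cI(u)\le c$. Hence $\cI$ is good. \qed

\begin{remark}\label{rem:GH}
Let $\chi=0$, and let $\eta^N_0$ be the local equilibrium with profile $\rho\in C(\TT,(0,\infty))$, whose marginals are proportional to $\rho(x)^{\alpha k}\pi_N(\chi_Nk)$. Condition \eqref{eq:E} follows from \eqref{eq:Z}. By Laplace's method, $n^{-1}\log\EE e^{n\langle H,\eta^N_0\rangle}\to\alpha\langle\rho,e^{H/\alpha}-1\rangle$. The G\"artner--Ellis theorem then gives the initial large deviation principle, with $\cI_0(u)=\alpha\langle u\log(u/\rho)-u+\rho\rangle$. Thus Theorem \ref{thm:LDP} applies for every $\alpha>0$.

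Now apply Corollary \ref{cor:bounds} with $s=0$ to the laws of Proposition \ref{prop:limsup}. By \eqref{eq:UImass} and Proposition \ref{prop:repl}, every path with $\cI(u)<\infty$ has $u_t\in L^1$ for all $t$, and $u^{\alpha/2}\in L^2(0,T;H^1)$. So $\cI$ is the rate function of \cite{GH23,GH26}, and the principle restricts to the space of $L^1$-valued paths used there.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}
Here $d\ge3$ and $p:=1/(1-\alpha)\le d/2$. Let $\varsigma:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $R$, put $H_R(x)=\varsigma(R^{-1}\log(1/|x|))$. This function is smooth, equals $1$ near the origin, and is supported in $\{|x|\le e^{-R}\}$. Moreover,
\[
\int|\Delta H_R|^{d/2}\le C\int_{e^{-2R}\le|x|\le e^{-R}}(R|x|^2)^{-d/2}\,dx\le CR^{1-d/2}\to0 .
\]

Suppose first that $\chi<\infty$ and that $\mu$ is a finite sum of atoms, and take any deterministic $\eta^N_0\to\mu$. Centre $H_R$ at one of the atoms. By H\"older's inequality, the drift of $\langle H_R,\eta^N_t\rangle$ is at most $\langle\eta^N_0\rangle^\alpha\|\Delta_NH_R\|_p$ in absolute value. The martingale part has expected quadratic variation $O(1/n)$. Let $N\to\infty$ and then $R\to\infty$. We find that every neighbourhood of each atom asymptotically retains the full mass of that atom, uniformly on $[0,T]$ and in probability. By conservation of mass, $\eta^N_\bullet$ converges in probability to the constant path $\mu$.

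Finite sums of atoms are dense in $\cM$, so a diagonal argument gives the claim for every $\mu$. For each integer $k$, the claim holds for $\chi_N\equiv k$ on the time interval $[0,k^{1-\alpha}T]$. A second diagonal argument therefore gives a slowly diverging sequence $\chi_N$ with the same property.

Finally, let $\mu$ have a smooth, positive, nonconstant density. The constant path has $\cJ>0$, because $\Delta\Phi(\mu)\ne0$. A rate function must vanish at a limit in probability, so the conclusion of Theorem \ref{thm:LDP} fails for these initial data. \qed

\appendix
\section{Proof of Lemma \ref{lem:renorm}}\label{app}

The proof combines a Moreau--Yosida regularisation with the convexity argument of Alt and Luckhaus \cite{AL}. By linearity, it suffices to treat $\varphi>0$, with $\theta$ replaced by a ramp $\theta(r)=\min(1,(r-r_0)_+/r_1)$, where $r_0,r_1>0$. Its primitive is
\[
R(r)=\max_{0\le\psi\le1}\big\{(r-r_0)\psi-\tfrac12r_1\psi^2\big\}.
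\]
We will use the following observation. If $\nabla\psi_k\rightharpoonup\nabla\psi$ in $L^2$ and $v\nabla\psi_k$ is bounded in $L^2$, then $v\nabla\psi_k\rightharpoonup v\nabla\psi$. This is seen by testing with fields supported where $v$ is bounded.

\step{1. Test functions} Let $\psi\in H^1\cap L^\infty(\TT)$ be such that $v\nabla\psi\in L^2((s,t)\times\TT)$. We claim that, for regular times $\tau<\tau'$ in $[s,t]$,
\begin{equation}\label{eq:test}
\langle\psi,u_{\tau'}-u_\tau\rangle=-\int_\tau^{\tau'}\!\!\int vG\cdot\nabla\psi .
\end{equation}
This holds for the mollifications $\varrho_\delta*\psi$. As in the commutator estimate of \cite{DL}, write
\[
v\,\nabla(\varrho_\delta*\psi)(x)=\varrho_\delta*(v\nabla\psi+\psi\nabla v)(x)+\int\nabla\varrho_\delta(x-y)\psi(y)\big(v(x)-v(y)\big)\,dy .
\]
The last term has $L^2$ norm at most $C\|\psi\|_\infty\|\nabla v\|_2$. The right-hand side of \eqref{eq:test} thus passes to the limit by the observation, and the left-hand side by dominated convergence.

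\step{2. A regularised functional} For $0\le f\in L^1$ and $\e>0$, define
\[
\cF_\e(f)=\max\Big\{\int\varphi\big[(f-r_0)\psi-\tfrac12r_1\psi^2-\tfrac\e2|\nabla\psi|^2\big]:\psi\in H^1,\ 0\le\psi\le1\Big\}.
\]
By density, $\cF_\e(f)\uparrow\langle\varphi,R(f)\rangle$ as $\e\to0$. The maximiser $\psi=\psi[f]$ exists and is unique. It satisfies
\begin{equation}\label{eq:VI}
\int\varphi(f-r_0-r_1\psi)\xi\le\e\int\varphi\nabla\psi\cdot\nabla\xi\qquad\text{whenever }\xi\in H^1,\ 0\le\psi+\xi\le1 .
\end{equation}
By homogeneity we may take $\xi=W^2(\sigma-\psi)$, for any $W\in H^1\cap L^\infty$ and any $\sigma\in H^1$ with values in $[0,1]$. This gives
\[
\int\varphi W^2\big[(f-r_0-r_1\psi)(\sigma-\psi)+\e|\nabla\psi|^2\big]\le\e\int\varphi\,|W\nabla\psi|\big(|W\nabla\sigma|+2|\nabla W|\big).
\]
First take $\sigma=1$. Since $f\ge0$, the first product on the left is at least $-(r_0+r_1)$. By Young's inequality and truncation of $W$,
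\begin{equation}\label{eq:A1}
\|W\nabla\psi[f]\|_2\le C_\e\|W\|_{H^1}\qquad\text{for all }W\in H^1\text{ and all }f .
\end{equation}
Next take $f=u_\tau$ at a regular time with $v_\tau\in H^1$, take $\sigma=\theta(u_\tau)$, and let $W\uparrow1+v_\tau$. Now $(f-r_0-r_1\psi)(\sigma-\psi)\ge r_1(\sigma-\psi)^2$ and $|W\nabla\sigma|\le C|\nabla v_\tau|$. Writing $\psi_\tau=\psi[u_\tau]$, we obtain, with $C$ independent of $\e$,
\begin{equation}\label{eq:A2}
\e^{-1}\|\psi_\tau-\theta(u_\tau)\|_2^2+\|(1+v_\tau)\nabla\psi_\tau\|_2^2\le C\|\nabla v_\tau\|_2^2 .
\end{equation}

\step{3. The chain rule for fixed $\e$} For regular $\tau<\tau'$ in $[s,t]$, the definition of $\cF_\e$ gives
\begin{equation}\label{eq:sandwich}
\langle\varphi\psi_\tau,u_{\tau'}-u_\tau\rangle\le\cF_\e(u_{\tau'})-\cF_\e(u_\tau)\le\langle\varphi\psi_{\tau'},u_{\tau'}-u_\tau\rangle .
\end{equation}
By \eqref{eq:A1}, both outer terms may be computed from \eqref{eq:test}, and are at most $C_\e\int_\tau^{\tau'}\|v\|_{H^1}\|G\|_2$ in absolute value. Adding the inequalities \eqref{eq:VI} for $\psi_\tau$ and $\psi_{\tau'}$ shows that the difference of these terms is at least $c_\e\|\psi_{\tau'}-\psi_\tau\|_{H^1}^2$. Hence $\tau\mapsto\psi_\tau$ is uniformly continuous into $H^1$ on the regular times.

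Sum \eqref{eq:sandwich} over partitions of $[s,t]$ by regular times, and let the mesh tend to zero. By \eqref{eq:A1}, the observation and dominated convergence in time, the two outer sums have the same limit, and
\[
\cF_\e(u_t)-\cF_\e(u_s)=-\int_s^t\!\!\int v_\tau G_\tau\cdot\nabla(\varphi\psi_\tau)\,dx\,d\tau .
\]

\step{4. Removing the regularisation} Let $\e\to0$. By \eqref{eq:A2} and the observation, $v_\tau\nabla(\varphi\psi_\tau)$ converges weakly in $L^2$ to $v_\tau\nabla(\varphi\theta(u_\tau))$ for almost every $\tau$, with norm at most $C\|v_\tau\|_{H^1}$. Dominated convergence completes the proof. \qed

\end{document}
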